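\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Close Orbits and Strongly Cospectral Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a continuous quantum walk, the state at a vertex of a graph moves along an orbit.
Godsil and Smith showed that two vertices with close orbits are cospectral, and that two
vertices with still closer orbits are strongly cospectral. We prove each statement in a few
lines from the spectral decomposition, by writing down a quantity that is integral and does
not change along the walk. Our thresholds are explicit and improve on those that the original
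arguments give. We also show that the polynomial threshold stated in their preprint is
incorrect, and that no polynomial threshold can replace it.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with notation. Let $X$ be a graph with $n$ vertices and at least one edge. Let $A$
be its adjacency matrix, with distinct eigenvalues $\theta_1,\ldots,\theta_m$, and let $E_r$
be the orthogonal projection onto the $\theta_r$-eigenspace. The spectral radius of $A$ is
$\rho$; note that $\rho\ge1$. The \textsl{quantum walk} on $X$ is given by
\[
	U(t)=\exp(itA)=\sum_r e^{it\theta_r}E_r .
\]
A vertex $a$ has a standard basis vector $e_a$ and a state $D_a=e_ae_a^T$. The matrices
$D_a(t)=U(t)D_aU(-t)$ form the \textsl{orbit} of this state. We measure matrices by
$\norm{M}^2=\tr(M^*M)$ and, for vertices $a$ and $b$, we put
\[
	\delta(t)=\norm{D_a(t)-D_b}.
\]
The infimum of $\delta(t)$ is the distance between the two orbits. Expanding the square gives
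\begin{equation}\label{eq:delta}
	\delta(t)^2=2-2\abs{U(t)_{a,b}}^2\le 4\bigl(1-\abs{U(t)_{a,b}}\bigr).
\end{equation}

Write $\phi(X,x)$ for the characteristic polynomial of $A$. Vertices $a$ and $b$ are
\textsl{cospectral} if $\phi(X\setminus a,x)=\phi(X\setminus b,x)$. By Cramer's rule
\[
	\frac{\phi(X\setminus a,x)}{\phi(X,x)}=\bigl((xI-A)^{-1}\bigr)_{a,a}
		=\sum_r\frac{(E_r)_{a,a}}{x-\theta_r},
\]
so this happens precisely when $(E_r)_{a,a}=(E_r)_{b,b}$ for all $r$. The vertices are
\textsl{strongly cospectral} if $E_re_a=\pm E_re_b$ for all $r$.

The paper of Godsil and Smith \cite{GS} culminates in the theorem that vertices become more
alike as their orbits approach each other \cite[Sections~12--14]{GS}. We prove it in the
following form. For any time $t$:
\begin{enumerate}[(a)]
	\item if $\delta(t)<1$, then each automorphism fixing $a$ fixes $b$, and each equitable
	partition with $\{a\}$ as a cell has $\{b\}$ as a cell;
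	\item if $\delta(t)<1/(\sqrt2\,\rho^{m-1})$, then $a$ and $b$ are cospectral;
	\item if $\delta(t)<1/(2\rho)^{m-1}$, then $a$ and $b$ are strongly cospectral.
\end{enumerate}
These are Theorems~\ref{thm:auto}, \ref{thm:cosp} and \ref{thm:strong}. Their proofs are
independent of one another and use no result of \cite{GS}.

Some earlier work should be noted. Witte Morris showed that vertices whose orbits are at
distance zero are strongly cospectral \cite[Lemma~13.1]{transfer}. The existence of an
unspecified threshold in (c) follows quickly from the standard inequality
$\abs{U(t)_{a,b}}\le\sum_r\abs{(E_r)_{a,b}}$ (see \cite{peak}), but this gives no estimate
of its size. For an estimate one needs arithmetic. Godsil and Smith obtain (b) by factoring
walk matrices through a Vandermonde matrix and then bounding the fidelity of two spectral
densities. Their proof of (c) rests on three theorems about the average mixing matrix: it is a
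Gram matrix \cite{CGGZ}, its rows detect strong cospectrality, and its denominators are
bounded \cite{average}. We keep two of their ideas, that the blocks $E_rD_a(t)E_r$ do not
depend on $t$ and that a small integer is zero. What we add is a choice of invariant that is
integral by its definition, which makes the intermediate results unnecessary.

There is one statement that we do not recover. Theorem~13.3 of \cite{GS} asserts that
$a$ and $b$ are cospectral whenever
\begin{equation}\label{eq:printed}
	\abs{U(t)_{a,b}}\ge1-\frac1{8n^4\rho^4}.
\end{equation}
(Numbering and constants are quoted from the 2017 preprint.) This is false, as we show in
Section~\ref{sec:example}. The argument given for it establishes an exponentially small
threshold, and (b) is stronger than that result. Section~\ref{sec:example} is not needed for
the proofs of (a), (b) and (c). For completeness, Section~\ref{sec:char} gives brief proofs of
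the two principal characterizations from the first half of \cite{GS}.

\section{Equitable Partitions}

A partition of $V(X)$ is \textsl{equitable} if the vectors that are constant on its cells
form an $A$-invariant subspace. The cycles of an automorphism are an example.

\begin{theorem}\label{thm:auto}
	Suppose $\delta(t)<1$ for some $t$. If $\{a\}$ is a cell of an equitable partition, so is
	$\{b\}$. In particular, an automorphism that fixes $a$ fixes $b$.
\end{theorem}

\begin{proof}
Since $e_a$ is constant on cells, so is the unit vector $U(t)e_a$. By \eqref{eq:delta} its
$b$-entry has squared modulus greater than $1/2$, so no other entry can be equal to it.
\end{proof}

The constant in \cite[Section~12]{GS} is $1/\sqrt2$. The constant $1$ is best possible:
$\delta(t)$ takes this value when $a$ is the centre of $P_3$ and $b$ is an end-vertex.

\section{Cospectral Vertices}

Here the invariants are the numbers of closed walks.

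\begin{theorem}\label{thm:cosp}
	If $\delta(t)<1/(\sqrt2\,\rho^{m-1})$ for some $t$, then $a$ and $b$ are cospectral.
\end{theorem}

\begin{proof}
The Hermitian matrix $M=D_a(t)-D_b$ has trace zero and rank at most two, so
$M=\delta(t)(yy^*-zz^*)/\sqrt2$ for some unit vectors $y$ and $z$. As $U(t)$ commutes with
$A$, for $0\le j\le m-1$ we have
\[
	\abs[\big]{(A^j)_{a,a}-(A^j)_{b,b}}=\abs{\tr(A^jM)}\le\sqrt2\,\rho^j\,\delta(t)<1 .
\]
The left side is an integer, hence zero. Each $E_r$ is a polynomial in $A$ of degree
$m-1$, and therefore $(E_r)_{a,a}=(E_r)_{b,b}$.
\end{proof}

By \eqref{eq:delta}, the hypothesis holds if
\begin{equation}\label{eq:ours}
	\abs{U(t)_{a,b}}>1-\frac1{8\rho^{2m-2}} .
\end{equation}
For comparison, Lemmas~13.1 and 13.2 of \cite{GS} together give cospectrality when
\begin{equation}\label{eq:theirs}
	\abs{U(t)_{a,b}}\ge1-\frac1{8\tau^2},\qquad
	\text{where }\ \tau=\sum_{r=1}^m\sum_{j=0}^{n-1}\theta_r^{2j}.
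\end{equation}
Since $\tau>\rho^{2n-2}$, condition \eqref{eq:theirs} implies \eqref{eq:ours} in every graph.
The error in \cite{GS} lies in the step from \eqref{eq:theirs} to \eqref{eq:printed}.

\section{Strongly Cospectral Vertices}

Let $\psi(x)=\prod_r(x-\theta_r)$ be the minimal polynomial of $A$. Its coefficients are
integers, and so are those of
\[
	h(x,y)=\frac{\psi(x)-\psi(y)}{x-y}=\sum_{j,k}h_{j,k}\,x^jy^k .
\]
Clearly $h(\theta_r,\theta_s)=0$ if $r\ne s$, while $h(\theta_r,\theta_r)=\psi'(\theta_r)\ne0$.
Substituting $A^j=\sum_r\theta_r^jE_r$ we find that, for any $n\times n$ matrix $M$,
\begin{equation}\label{eq:key}
	\sum_{j,k}h_{j,k}\,A^jMA^k=\sum_r\psi'(\theta_r)\,E_rME_r .
\end{equation}
Denote this matrix by $\Psi(M)$. (The identity is classical: it is the
Daleckii--Krein formula for the derivative of $\psi$ at $A$. See \cite[Section~V.3]{Bhatia}.)

\begin{theorem}\label{thm:strong}
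	If $\delta(t)<1/(2\rho)^{m-1}$ for some $t$, then $a$ and $b$ are strongly cospectral.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:key} shows that $N=\Psi(D_a-D_b)$ is an integer matrix. The right
side shows that $N=\Psi(D_a(t)-D_b)$, because $E_rD_a(t)E_r=E_rD_aE_r$. Any matrix $M$ is the
orthogonal sum of its blocks $E_rME_s$, whence
\[
	\norm{N}\le\max_r\abs{\psi'(\theta_r)}\;\delta(t)\le(2\rho)^{m-1}\delta(t)<1 .
\]
So $N=0$. Multiplying by $E_r$ gives $(E_re_a)(E_re_a)^T=(E_re_b)(E_re_b)^T$, that is,
$E_re_a=\pm E_re_b$.
\end{proof}

We add two remarks on the constant. First, if $\rho\ge2$ then \eqref{eq:theirs} gives
$\delta(t)<\rho^{-(2n-2)}\le(2\rho)^{-(m-1)}$. For these graphs, the hypothesis from which
\cite{GS} derives cospectrality already forces strong cospectrality.

Second, Lemma~14.3 of \cite{GS} states only that a threshold exists, but its proof supplies
$\Delta^{-2}$, where the positive integer $\Delta$ is the discriminant of $\psi$. Our proof
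also works with the threshold $\Delta^{-1}$. Up to sign, $\Delta$ is the resultant of $\psi$
and $\psi'$, so $p\psi+q\psi'=\Delta$ for some integer polynomials $p$ and $q$. Then
\[
	q(A)\Psi(M)=\Delta\sum_rE_rME_r ,
\]
and hence $q(A)N$ is an integer matrix of norm at most $\Delta\,\delta(t)$. If this is less
than $1$ then $q(A)N=0$, and we finish as before.

\section{No Polynomial Threshold}\label{sec:example}

To refute \eqref{eq:printed}, we take a graph with perfect state transfer and spoil its
symmetry at a vertex that the walk barely visits. The graph is built from an equitable
partition whose quotient is a weighted cube with loops. Cartesian powers were used for state
transfer by Christandl et al.\ \cite{CDEL}, and the device of changing a graph while keeping
its quotient appears in \cite{Bachman,Kay}. High fidelity between vertices that are only
approximately cospectral is known for graphs with large loop weights (see \cite{LS}); our
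graphs are simple and unweighted.

\begin{lemma}\label{lem:gadget}
	Let $s>d\ge1$ be integers and put $\beta=4ds$. There is a connected graph $G$ on
	$1+(2^d-1)\beta^2$ vertices, containing vertices $o$ and $c$ at distance $d$, such that
	$U_G(\pi/2)e_o$ is a multiple of $e_o$ and, for all $t$,
	\[
		\abs{U_G(t)_{c,o}}\le\beta^{-1}(2d/s)^d .
	\]
\end{lemma}

\begin{proof}
Put $\kappa=4(s^2-d^2)$ and $g=4(s^2+d^2)$, so that $\kappa^2+4\beta^2=g^2$ and
$d\kappa<\beta^2$. The graph has a cell $C_S$ for each subset $S$ of $\{1,\ldots,d\}$. The cell
$C_\emptyset$ is $\{o\}$, and each other cell is a copy of $\mathbb{Z}/\beta^2\mathbb{Z}$.
Write $S\sim T$ if the symmetric difference of $S$ and $T$ has size one. We join:
\begin{enumerate}[(i)]
	\item $o$ to each vertex of $C_S$, when $\abs S=1$;
	\item $x\in C_S$ to $y\in C_T$, when $S\sim T$ are non-empty and $x\equiv y\pmod\beta$;
	\item $x\in C_S$ to $y\in C_S$, when $S$ is non-empty and
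	$x-y\in\{\pm1,\ldots,\pm\kappa\abs S/2\}$.
\end{enumerate}
Then $G$ is connected and $C_S$ induces a regular graph of valency $\kappa\abs S$. Let $c$ be
any vertex of $C_{\{1,\ldots,d\}}$; its distance from $o$ is $d$.

If $f_S$ is the characteristic vector of $C_S$, scaled to have length one, then
\[
	A(G)f_S=\kappa\abs S\,f_S+\beta\sum_{T\sim S}f_T .
\]
Thus $A(G)$ acts on the span of these vectors as the Kronecker sum of $d$ copies of
\[
	B=\begin{pmatrix}0&\beta\\ \beta&\kappa\end{pmatrix}.
\]
If $(\lambda(t),\mu(t))^T$ is the first column of $\exp(itB)$, it follows that
\[
	U_G(t)e_o=\sum_S\lambda(t)^{d-\abs S}\mu(t)^{\abs S}f_S .
\]
Since $(B-\frac\kappa2I)^2=(g/2)^2I$, we have $\abs{\mu(t)}=(2\beta/g)\abs{\sin(gt/2)}$.
This vanishes at $t=\pi/2$, because $4$ divides $g$, and it never exceeds $2d/s$. The
$c$-entry of $U_G(t)e_o$ is $\mu(t)^d/\beta$, and both claims follow.
\end{proof}

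\begin{theorem}\label{thm:example}
	For each positive integer $d$ there are connected graphs, with $n$ arbitrarily large,
	containing vertices $a$ and $b$ that are not cospectral and satisfy
	\[
		\abs{U(\pi/2)_{a,b}}>1-n^{-d}.
	\]
\end{theorem}

\begin{proof}
Take $G$ from the lemma, put $\epsilon=\beta^{-1}(2d/s)^d$, and let $Y$ be the Cartesian
product of $G$ with $K_2$. Set $a=(o,0)$, $b=(o,1)$ and $w=(c,0)$. Form $X$ by joining a new
vertex $v$ to $w$.

An automorphism of $Y$ swaps $a$ and $b$, so in $Y$ they have equally many closed walks of each
length. In $X$ their distances from $v$ are $d+1$ and $d+2$ respectively. Hence some closed
walk of length $2d+2$ at $a$ visits $v$, and none at $b$ does. So
$(A^{2d+2})_{a,a}>(A^{2d+2})_{b,b}$, and $a$ and $b$ are not cospectral in $X$.

Let $A_0$ be the adjacency matrix of $X$ with the edge $vw$ deleted, and let
$U_0(t)=\exp(itA_0)$. On $Y$ this is $U_G(t)\otimes U_{K_2}(t)$, and $U_{K_2}(\pi/2)$ swaps
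the two basis vectors up to a phase. By the lemma, $U_0(\pi/2)e_a=\gamma e_b$ with
$\abs\gamma=1$, and $\abs{U_0(t)_{w,a}}\le\epsilon$ for all $t$. Since $U_0(t)_{v,a}=0$,
\[
	\frac{\mathrm d}{\mathrm dt}\,U(-t)U_0(t)e_a=-iU(-t)(A-A_0)U_0(t)e_a
		=-i\,U_0(t)_{w,a}\,U(-t)e_v ,
\]
a vector of length at most $\epsilon$. Integrating over $[0,\pi/2]$ and multiplying by
$U(\pi/2)$ gives $\norm{\gamma e_b-U(\pi/2)e_a}\le\pi\epsilon/2$. On squaring, we get
\[
	1-\abs{U(\pi/2)_{a,b}}\le\pi^2\epsilon^2/8 .
\]
Now fix $d$ and let $s\to\infty$. The right side is $O(s^{-2d-2})$, while $n$ has order $s^2$.
So the right side is eventually less than $n^{-d}$.
\end{proof}

As $\rho<n$, we have $n^{-9}<1/(8n^4\rho^4)$ when $n\ge8$. The case $d=9$ therefore provides
vertices that satisfy \eqref{eq:printed} and are not cospectral. Larger values of $d$ rule out
any threshold whose reciprocal is polynomial in $n$ and $\rho$, in
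Theorem~\ref{thm:strong} as well as in Theorem~\ref{thm:cosp}.

\section{Poles and Symmetries}\label{sec:char}

The next result combines Corollary~8.4 and Theorem~11.2 of \cite{GS}. We claim little
novelty for its proof. The first half is a shortening of the original argument, and the second
uses the polynomial called $P_-$ by Eisenberg, Kempton and Lippner \cite{EKL} in place of field
automorphisms.

\begin{theorem}
	For distinct vertices $a$ and $b$, the following are equivalent:
	\begin{enumerate}[(a)]
		\item $a$ and $b$ are strongly cospectral.
		\item $a$ and $b$ are cospectral, and $\phi(X\setminus\{a,b\},x)/\phi(X,x)$ has only
		simple poles.
		\item There is a rational polynomial $p$ such that $Q=p(A)$ satisfies $Q^2=I$ and
		$Qe_a=e_b$. (Being symmetric, $Q$ is then orthogonal.)
	\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=(xI-A)^{-1}=\sum_rE_r/(x-\theta_r)$. Jacobi's identity \cite[Theorem~4.1.2]{blue} says
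that the rational function in (b) equals $R_{a,a}R_{b,b}-R_{a,b}^2$. Its poles thus have order
at most two, and the coefficient of $(x-\theta_r)^{-2}$ is the Gram determinant of $E_re_a$ and
$E_re_b$. So (b) says that, for each $r$, these two vectors have the same length and are
linearly dependent. This is (a).

If (c) holds then $p(\theta_r)=\pm1$ and $E_re_b=p(\theta_r)E_re_a$, which gives (a).
Conversely, assume (a) and let $f$ be the monic polynomial of least degree with
$f(A)(e_a-e_b)=0$. It is a rational divisor of $\psi$, and its zeros are the $\theta_r$ with
$E_re_a\ne E_re_b$. By the Chinese remainder theorem, some rational polynomial $p$ is
congruent to $-1$ modulo $f$ and to $1$ modulo $\psi/f$. Then $p(A)^2=I$, and
$p(\theta_r)E_re_a=E_re_b$ for each $r$. Summing over $r$ gives $p(A)e_a=e_b$.
\end{proof}

\section{Problems}

Consider the infimum of $\delta(t)$ over all times $t$ and all non-cospectral pairs of
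vertices in graphs on $n$ vertices. It is at least $1/(\sqrt2\,n^{n-1})$ by
Theorem~\ref{thm:cosp}, and Theorem~\ref{thm:example} shows that no inverse power of $n$ is a
lower bound. How fast does it decay?

The graphs in Section~\ref{sec:example} have large valency. Is there a polynomial threshold
for graphs of bounded valency, or for trees?

\begin{thebibliography}{99}

\bibitem{Bachman}
R.~Bachman, E.~Fredette, J.~Fuller, M.~Landry, M.~Opperman, C.~Tamon and A.~Tollefson.
Perfect state transfer on quotient graphs. arXiv:1108.0339.

\bibitem{Bhatia}
R.~Bhatia. \textsl{Matrix Analysis}. Springer, 1997.

\bibitem{CDEL}
M.~Christandl, N.~Datta, A.~Ekert and A.~J. Landahl.
Perfect state transfer in quantum spin networks.
\textsl{Phys. Rev. Lett.} 92 (2004), 187902.

\bibitem{CGGZ}
G.~Coutinho, C.~Godsil, K.~Guo and H.~Zhan.
A new perspective on the average mixing matrix.
\textsl{Electron. J. Combin.} 25(4) (2018), P4.14.

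\bibitem{peak}
G.~Coutinho, K.~Guo and V.~Schmeits.
Peak state transfer in continuous quantum walks. arXiv:2505.11986.

\bibitem{EKL}
O.~Eisenberg, M.~Kempton and G.~Lippner.
Pretty good quantum state transfer in asymmetric graphs via potential. arXiv:1804.01645.

\bibitem{blue}
C.~Godsil. \textsl{Algebraic Combinatorics}. Chapman and Hall, 1993.

\bibitem{transfer}
C.~Godsil. State transfer on graphs. \textsl{Discrete Math.} 312 (2012), 129--147.

\bibitem{average}
C.~Godsil. Average mixing of continuous quantum walks.
\textsl{J. Combin. Theory Ser. A} 120 (2013), 1649--1662.

\bibitem{GS}
C.~Godsil and J.~Smith. Strongly cospectral vertices. arXiv:1709.07975 (2017).
Journal version: \textsl{Australas. J. Combin.} 88(1) (2024), 1--21.

\bibitem{Kay}
A.~Kay. The perfect state transfer graph limbo. arXiv:1808.00696.

\bibitem{LS}
G.~Lippner and Y.~Shi.
Strong quantum state transfer on graphs via loop edges. arXiv:2404.01173.

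\end{thebibliography}

\end{document}
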